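\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The singular set of a quasihomogeneous Lorentzian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a smooth connected Lorentzian manifold whose local Killing fields are transitive on a dense open set. Dumitrescu and Melnick asked whether, in dimension three, $g$ must be locally homogeneous. We show that the answer is negative. Contrary to a published theorem, it is negative even for real-analytic metrics, and these can be chosen complete. We then determine how local homogeneity can fail. In every dimension, $g$ is automatically real-analytic, and the points where transitivity is lost form a totally geodesic lightlike hypersurface. In dimension three, every example is modelled on a member of one explicit sequence of polynomial metrics on $\SL$.
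\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The local symmetries of a semi-Riemannian manifold $(M,g)$ are recorded by its local Killing fields. Let $\Omega$ be the open set of points $x$ at which the germs of Killing fields span $T_xM$. Its connected components are the \emph{open orbits}, and its complement $S$ is the \emph{singular set}. The metric is locally homogeneous when $S$ is empty. Following \cite{Frances}, we call it \emph{quasihomogeneous} when $\Omega$ is dense.

Such metrics arise from Gromov's open-dense orbit theorem \cite{Gromov}: if the local isometries have a dense orbit, then $g$ is quasihomogeneous. That theorem gives no description of $S$, and the problem of understanding this set goes back to D'Ambra and Gromov \cite[7.3.C]{DG}. It is empty for Riemannian metrics and for semi-Riemannian surfaces. For analytic affine connections on surfaces it need not be empty, and the possible germs were classified by Dumitrescu and Guillot \cite{DGuillot}.

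Several articles treat the Lorentzian case. Dumitrescu \cite{Dumitrescu} proved that $S=\emptyset$ for analytic metrics on closed 3-manifolds, and Melnick \cite{Melnick} did so for a class of closed aspherical manifolds of any dimension. The main theorem of Dumitrescu and Melnick \cite{DM} states that $S=\emptyset$ for every quasihomogeneous analytic Lorentzian 3-manifold, closed or not. They ask whether the same holds for smooth metrics \cite[Question 1]{DM}. Frances \cite{Frances} proved that it does when the Killing algebra has dimension at least four on a dense open set, and he constructed counterexamples of class $C^1$.

The smooth case with three-dimensional Killing algebra was thus left open, and we know of no general description of $S$ in higher dimensions. We settle the first problem by a classification, which also corrects the theorem of \cite{DM}, and we describe $S$ in all dimensions. Throughout, manifolds are connected and of dimension $n\geq 3$, and smooth means $C^\infty$.

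\subsection{The model metrics}

Write the elements of $\SL$ as $\left(\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right)$. The bi-invariant metric $g_0=dx_2\,dx_3-dx_1\,dx_4$ has constant curvature $-1$, and $\vartheta=x_1\,dx_3-x_3\,dx_1$ is a left-invariant lightlike 1-form. For an integer $k\geq1$, set
\begin{equation}\label{eq:model}
g_k^\pm=g_0\pm x_3^{\,k}\,\vartheta^2 .
\end{equation}
A three-dimensional group of isometries is transitive on each of the sets $x_3>0$ and $x_3<0$. On the other hand,
\begin{equation}\label{eq:ricci}
\Ric+2g_k^\pm=\mp\tfrac12(k+2)(k+4)\,x_3^{\,k}\,\vartheta^2
\end{equation}
vanishes exactly on $x_3=0$. Hence $S=\{x_3=0\}$. These facts are checked in Appendix \ref{ap:models}, independently of the rest of the text.

We do not claim the metrics themselves as new. They are Siklos waves \cite{Siklos}, and their open orbits are known in physics as Schr\"odinger spacetimes with exponent $(k+4)/2$. The extension of those spacetimes to global anti-de Sitter coordinates was considered in \cite{BHR}. Their bearing on the question of \cite{DM} does not seem to have been recorded in the literature.

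\subsection{Strategy and methods}

We take an open orbit $U$ whose Killing algebra $\LL$ has the least possible dimension. If $U\neq M$, its curvature tensors single out an invariant lightlike vector field $X$, which tends to zero at the boundary of $U$. We follow a timelike geodesic that leaves $U$, and we split the analysis according to whether or not the divergence of $X$ vanishes.

In both cases the main point is that $X$ can only decay polynomially. This rules out the flat degenerations that smoothness would otherwise allow. It follows that $\LL$ extends across the boundary, and then that $g$ is analytic there.

\subsection{Open orbits and transitivity}

Our problem turns on a distinction drawn in the work of Chaib, Ferreira and Zeghib \cite{CFZ} on three-dimensional Lie groups. They separate the infinitesimal condition that gives an open orbit from actual transitivity. To decide between the two, they pass to an action on a one-dimensional space and show that it factors through the affine group of the line.

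A similar action appears here, on the space of leaves of $X^\perp$. When $X$ is divergence-free, we show that $\LL$ acts on it through $\mathfrak{aff}(\R)$, and that the boundary of $U$ lies at infinity for an affine coordinate $u$. The polynomial estimates then follow from an inequality $\dot u\geq cu^2$.

\subsection{Main results}

\begin{theorem}\label{th:A}
Let $(M,g)$ be a smooth quasihomogeneous Lorentzian manifold of any dimension. Then $g$ is real-analytic in normal coordinates. The singular set is either empty or a closed, embedded, totally geodesic lightlike hypersurface.
\end{theorem}

\begin{theorem}\label{th:B}
Let $(M,g)$ be a smooth quasihomogeneous Lorentzian 3-manifold that is not locally homogeneous. After multiplying $g$ by a positive constant, there is a local isometry from the universal cover of $M$ to one of the models $(\SL,g_k^\pm)$. The integer $k$ is unique. The sign is unique if $k$ is even, and $g_k^+$ is isometric to $g_k^-$ if $k$ is odd.
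\end{theorem}

Table \ref{tab} lists the models. As in \cite{CFZ}, $\mathfrak h(\lambda)$ is the Lie algebra with brackets $[e_1,e_2]=e_2$ and $[e_1,e_3]=\lambda e_3$. Each open orbit is the corresponding Lie group with a left-invariant metric, given up to scaling. In all cases the isotropy along $S$ is of nilpotent type.

\begin{table}[ht]
{\small
\begin{tabular}{lllc}\toprule
Model & Killing algebra & Metric on the open orbits & Complete\\ \midrule
$g_k^\pm$, $k$ odd & $\mathfrak h(-k/(k+4))$ & $(e^1)^2\pm(e^2)^2+2e^2e^3$, one of each & no\\
$g_k^+$, $k$ even & $\mathfrak h(-k/(k+4))$ & $(e^1)^2+(e^2)^2+2e^2e^3$ & no\\
$g_k^-$, $k$ even & $\mathfrak h(-k/(k+4))$ & $(e^1)^2-(e^2)^2+2e^2e^3$ & yes\\ \bottomrule
\end{tabular}}
\smallskip
\caption{Quasihomogeneous Lorentzian 3-manifolds with $S\neq\emptyset$.}\label{tab}
\end{table}

Since all these Killing algebras have dimension three, Theorem \ref{th:B} contains the smooth case of the local theorem of Frances quoted above. It also determines the complete examples.

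\begin{corollary}\label{cor:C}
Up to scaling, the complete, simply connected, quasihomogeneous Lorentzian 3-manifolds with $S\ne\emptyset$ are the universal covers of $(\SL,g_k^-)$ with $k$ even. Moreover, in every dimension $n\geq3$ there is a complete analytic Lorentzian manifold that is not locally homogeneous, although its isometry group has an open dense orbit.
\end{corollary}

\section{Preliminaries}

We write $\ip{\cdot}{\cdot}$ for $g$, and we use the conventions $R(Z,W)=[\nabla_Z,\nabla_W]-\nabla_{[Z,W]}$ and $(Z\wedge W)Y=\ip WYZ-\ip ZYW$. Let $V$ be the Minkowski space of dimension $n$ and let $O=\mathrm O(V)$. In an orthonormal frame,
$$\kappa^s=(R,\nabla R,\dots,\nabla^sR)$$
is a vector in a tensor representation of $O$. From now on $(M,g)$ is smooth, Lorentzian and quasihomogeneous. Passing to a cover, we assume that it is time-orientable.

\subsection{Killing generators}

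The \emph{generator} of a Killing field $\xi$ is the pair $(Z,A)=(\xi,\nabla\xi)$. Along a curve with velocity $T$ it satisfies
\begin{equation}\label{eq:transport}
\nabla_TZ=AT,\qquad \nabla_TA=R(T,Z).
\end{equation}
These equations define a linear connection on $TM\oplus\so(TM)$, whose parallel sections are the generators of Killing fields. Set
$$\Delta^s(Z,A)=\nabla_Z\kappa^s-A\cdot\kappa^s,\qquad \K^s=\ker\Delta^s,\qquad \K^\infty=\bigcap_s\K^s .$$
The space $\K^s(x)$ depends only on $\kappa^{s+1}(x)$, and it contains the generators of all local Killing fields. By the Ricci identity, along a solution of \eqref{eq:transport} the derivative $\nabla_T\Delta^s$ is obtained by contracting components of $\Delta^{s+1}$ with $T$.

We use the following classical facts, due to Singer \cite{Singer} and Nomizu \cite{Nomizu}; see \cite{PS} for indefinite metrics. A locally homogeneous metric is analytic, and its germs of Killing fields extend to the universal cover. Moreover, there is an integer $r=r(n)$ with two properties.
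\begin{itemize}
\item[(i)] On a locally homogeneous manifold, $\K^{r-1}$ is exactly the space of generators of local Killing fields.
\item[(ii)] A linear isometry between tangent spaces of locally homogeneous manifolds that preserves $\kappa^r$ is the differential of a local isometry.
\end{itemize}

Let $d$ be the least dimension of the Killing algebra of an open orbit. Call an open orbit \emph{minimal} if it realizes $d$. The use of minimal orbits, and the next lemma, follow Frances \cite[Sec. 3]{Frances}.

\begin{lemma}\label{lem:extend}
If $\dim\K^s(p)\leq d$ for some $s$, then near $p$ the spaces $\K^s=\K^\infty$ have dimension $d$ and consist of generators of Killing fields.
\end{lemma}

\begin{proof}
The function $\dim\K^s$ is upper semicontinuous, and it is at least $d$ on the dense set $\Omega$. Hence it equals $d$ near $p$, where $\K^s$ is a smooth subbundle. Over $\Omega$ this subbundle consists of generators of Killing fields, so it is parallel and flat there. By density, it is parallel and flat near $p$.
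\end{proof}

\subsection{Non-closed orbits of the Lorentz group}

Given a lightlike vector $X\in V$, choose a lightlike vector $N$ with $\ip XN=1$, and set $P=\{X,N\}^\perp$. The eigenvalues of $H=X\wedge N$ in a representation are called \emph{weights}. Thus $X$, $P$ and $N$ have weights $1$, $0$ and $-1$. A tensor is \emph{aligned} with $\R X$ if it has no component of negative weight. This does not depend on $N$, because the group $\mathsf N=\exp(X\wedge P)$ preserves the condition and is transitive on the choices of $N$.

The existence statement below is Hervik's alignment theorem \cite{Hervik}. The use of unipotent orbits in this context goes back to \cite{Dumitrescu}.

\begin{lemma}\label{lem:align}
Let $w$ be a tensor whose $O$-orbit is not closed.
\begin{itemize}
\item[(a)] It is aligned with exactly one lightlike line $\R X$.
\item[(b)] If $h_j\in O$ and $h_jw$ is bounded, then $h_jX$ is bounded. If $h_jw$ converges to a point outside $Ow$, then $h_jX\to0$.
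\item[(c)] The stabilizer of $w$ preserves $\{\pm X\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $O=\mathsf{KAK}=\mathsf{KAN}=\mathsf{KNA}$, with $\mathsf K$ compact and $\mathsf A=\exp\R H$. Orbits of the unipotent group $\mathsf N$ are closed \cite{Rosenlicht}. Hence a tensor fixed by $\mathsf A$ has a closed $O$-orbit.

(a) There is a divergent sequence $h_j=k_j\exp(-s_jH)k_j'$, with $s_j\to+\infty$ and $k'_j\to k'$, such that $h_jw$ is bounded. The components of $k'_jw$ of negative weight then tend to zero, so $k'w$ is aligned. A tensor aligned with two lines has weight zero for the boost that they define, so its orbit is closed.

(b) Write $h_j=k_j\exp(s_jH)n_j$ with $n_j\in\mathsf N$, so that $h_jX=e^{s_j}k_jX$. Each $n_jw$ is aligned and has the same component $w_0$ of weight zero as $w$. If $s_j\to+\infty$ along a subsequence, then $n_jw\to w_0$. Hence $w_0\in\mathsf Nw$ and $Ow$ is closed, a contradiction. If $s_j$ and $k_j$ converge along a subsequence and $h_jw$ converges, then $n_jw$ converges in $\mathsf Nw$. The limit of $h_jw$ then lies in $Ow$.

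(c) By (a), the stabilizer acts on $\R X$ through a group of scalars. By (b), this group is bounded.
\end{proof}

\section{Minimal open orbits with a boundary}\label{sec:boundary}

Let $U\ne M$ be a minimal open orbit. Let $\LL$ be the Killing algebra of its universal cover $\widetilde U$, and let $w^s$ be the components of $\kappa^s$ in a fixed frame at a point of $U$.

\subsection{The invariant lightlike vector field}

If $p\in\partial U$, then $\kappa^r(p)\notin Ow^r$. Otherwise, by (i), the space $\K^{r-1}(p)$ would have dimension $d$ and would project onto $T_pM$, and Lemma \ref{lem:extend} would give $p\in\Omega$.

It follows that $Ow^s$ is not closed for any $s\geq r$. By Lemma \ref{lem:align}(a), all the $w^s$ are aligned with the same line $\R X$. By (c) and the time orientation, $X$ defines a lightlike vector field on $U$, invariant under Killing fields, which we also call $X$. By (b), this field is locally bounded on $\overline U$ and \emph{tends to zero at $\partial U$}. We set $\theta=\ip X\cdot$.

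\begin{lemma}\label{lem:kundt}
If $Z\perp X$, then $\nabla_ZX\in\R X$. Hence $X^\perp$ is tangent to a totally geodesic foliation of $U$.
\end{lemma}

\begin{proof}
Let $Z\in T_xU$ be orthogonal to $X$. Bring $\kappa^r(\exp_xtZ)$ back to $x$ by parallel transport. This gives an analytic function of $t$, whose derivatives at $0$ are contractions of the tensors $\kappa^{r+j}(x)$ with copies of $Z$. These are aligned with $\R X$, because $Z$ is. So the transported tensor is aligned with $\R X$ for small $t$. By uniqueness in Lemma \ref{lem:align}(a), the line field $\R X$ is parallel along the geodesic.
\end{proof}

This is a homogeneous instance of the relation between alignment and Kundt metrics studied in \cite{CHP,AW}.

\subsection{Adapted frames}

We call \emph{adapted} the frames in one connected component of the bundle of frames over $\widetilde U$ in which $\kappa^r=w^r$. By (ii), $\kappa^s=w^s$ in these frames for all $s$. Every $\LL$-invariant tensor has constant components in them.

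The isotropy algebra $\I\subset\so(V)$ is the Lie algebra of the stabilizer of $w^r$, and it annihilates $X$. This stabilizer is algebraic and has a compact Levi factor, whose identity component fixes a second lightlike line. We choose $N$ on that line, so that
$$\I=\I_0\oplus(X\wedge E),\qquad \I_0\subset\so(P),\quad E\subset P.$$

Choose a linear map $\Gamma:V\to\so(V)$ such that each $(Z,\Gamma_Z)$ is a generator. It is unique modulo $\I$. Then $\nabla_Z\Theta=\Gamma_Z\cdot\Theta$ for every invariant tensor $\Theta$. Along a curve with velocity $T$, the covariant derivative in a moving adapted frame is $\frac d{dt}+\Gamma_T+\iota$, with $\iota(t)\in\I$. Computing the generator of the bracket of two Killing fields gives Nomizu's formula
\begin{equation}\label{eq:nomizu}
R(Z,W)\equiv[\Gamma_Z,\Gamma_W]-\Gamma_{\Gamma_ZW-\Gamma_WZ}\pmod\I .
\end{equation}

By Lemma \ref{lem:kundt}, there are $\omega\in V^*$, $\beta,\beta'\in P$ and $J\in\so(P)$ such that
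\begin{equation}\label{eq:gamma}
\Gamma_ZX=\omega(Z)X+\theta(Z)\beta,\qquad \Gamma_X=\omega(X)H+J+\beta'\wedge X .
\end{equation}
In particular $\operatorname{div}X=\omega(X)$. For $Z\in X^\perp$, the endomorphism $\Gamma_Z$ has no component of negative weight. We denote by $\Gamma^P_Z$ its component in $\so(P)$.

\subsection{Exits}

An \emph{exit} from an open set is a unit timelike geodesic $\gamma$, defined near an interval $[-a,0]$, such that $\gamma([-a,0))$ lies in the set and $p=\gamma(0)$ does not. Every non-empty proper open subset of $M$ has an exit, because any two points are joined by a broken timelike geodesic.

Let $\gamma$ be an exit from $U$, lifted to $\widetilde U$ for $t<0$, and let $T=\dot\gamma$. We measure tensors along $\gamma$ with the parallel Euclidean metric $g+2\ip T\cdot^2$. The symbols $O(\cdot)$, $\lesssim$ and $\asymp$ refer to constants independent of $t<0$. By \eqref{eq:transport}, every $\xi\in\LL$ extends smoothly along $\gamma$ to $t=0$, and $|\xi|+|\nabla\xi|\asymp\|\xi\|$ for a fixed norm on $\LL$.

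Replacing $X$ by $-X$ if necessary, we have $\eps=\theta(T)>0$. Then $\eps\asymp|X|$, so $\eps\to0$ as $t\to0$. In a moving adapted frame, write
$$T=\eps N+y+\nu X,\qquad y\in P,\qquad q:=1+|y|^2=-2\eps\nu .$$
Acting by $\exp(X\wedge E)$, we choose the frame so that $y\perp E$.

The vectors $X_0=X/\eps$, $e_0=e-\ip eyX_0$ for $e\in P$, and $T+\frac12X_0$ form a bounded frame. A tensor with adapted components $\Theta$ has components $h\cdot\Theta$ in this bounded frame, where
\begin{equation}\label{eq:h}
h=\exp(X\wedge y)\exp\big((\log\eps)H\big).
\end{equation}

We have $\dot\eps=\ip{\Gamma_TX}T$. Since $\iota N\in E$ is orthogonal to $y$, we also have
$$\dot\nu=\ip{\Gamma_TN}T=-\omega(T)\nu+\nu\ip{\beta'}y+O(q).$$
As $q/|\nu|=2\eps$ is bounded, this gives
\begin{equation}\label{eq:ode}
\dot\eps/\eps=\omega(T)+\ip\beta y,\qquad \dot q/q=\ip{\beta+\beta'}y+O(1).
\end{equation}

Call the exit \emph{tame} if $\eps^{-1}+q\leq|t|^{-C}$ along a sequence $t_j\to0$, for some constant $C$.

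\begin{lemma}\label{lem:tame}
If the exit is tame, then $\dim\K^\infty(p)=d$, so that $\LL$ extends to a neighbourhood of $p$. Moreover, $\gamma(t)\in\Omega$ for all small $t\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, the norms of $h^{\pm1}$ in any fixed representation are bounded by a power of $1/|t_j|$ at the times $t_j$.

Let $(Z,A)$ be a solution of \eqref{eq:transport} along $\gamma$ whose value at $p$ lies in $\K^\infty(p)$. Then $\Delta^r(Z,A)$ vanishes to infinite order at $t=0$. In adapted frames, $\Delta^r$ is a fixed linear map whose kernel is the space of generators of $\LL$. Hence the distance from $(Z,A)(t_j)$ to that space tends to zero. These spaces form a parallel subbundle of rank $d$ along $\gamma$, so $(Z,A)$ is a section of it. Thus $\dim\K^\infty(p)=d$, and Lemma \ref{lem:extend} applies.

Now let $Z$ run through a basis of $V$. The Killing fields with generators $(Z,\Gamma_Z)$ at $\gamma(t_j)$ have polynomially bounded norms, and their determinant at $\gamma(t_j)$ is a non-zero constant. By multilinearity, some $n$ elements of a fixed basis of $\LL$ have a determinant along $\gamma$ that is not flat at $0$. This determinant is smooth near $0$, so it does not vanish for small $t\neq0$.
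\end{proof}

We say that $U$ \emph{ends along a hypersurface} at $p$ if there is a totally geodesic lightlike hypersurface $\Sigma\subset S$ through $p$ such that, near $p$, the side of $\Sigma$ from which $\gamma$ arrives is contained in $U$. The next two sections prove the following.

\begin{proposition}\label{prop:exit}
Every exit from a minimal open orbit $U$ is tame, and $U$ ends along a hypersurface at the exit point.
\end{proposition}

\section{$X$ with non-zero divergence}\label{sec:div}

Assume that $\omega(X)\neq0$. Since $\omega(T)=\nu\,\omega(X)+O(\sqrt q)$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:hyp}
\dot\eps=-\tfrac12\,\omega(X)\,q+O(\eps\sqrt q).
\end{equation}
The function $\eps$ is positive and tends to zero. Therefore $\omega(X)>0$, and $\dot\eps\asymp-q$ near $t=0$. Hence $\eps\gtrsim|t|$ and $q$ is integrable. The second equation in \eqref{eq:ode} then shows that $q$ is bounded. So the exit is tame, and $\LL$ extends near $p$.

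Choose a sequence $t_j\to0$ along which $y$ and the bounded frame converge. By \eqref{eq:h}, the generators $h\cdot(e,\Gamma_e)$ for $e\in P$, and the generator $\eps\,h\cdot(N,\Gamma_N)$, converge. The values of the limits span the lightlike hyperplane $\exp(X\wedge y)(P\oplus\R N)$. Since $p\in S$, the local $\LL$-orbit of $p$ is a lightlike hypersurface $\Sigma\subset S$. It is transverse to $\gamma$. The images of $\gamma|_{t<0}$ under Killing flows lie in $U$ and fill one side of $\Sigma$ near $p$.

Finally, $h\cdot(X,\Gamma_X)$ converges to $(0,A)$, where $A$ is the conjugate of $\omega(X)H+J$ by $\exp(X\wedge y)$. This element of the isotropy at $p$ has a non-zero eigenvalue on the normal line $\ell$ of $\Sigma$, and it acts skew-symmetrically on the Euclidean space $\ell^\perp/\ell$. The second fundamental form of $\Sigma$ is an $A$-invariant element of $S^2(\ell^\perp/\ell)^*\otimes\ell^*$, so it vanishes at $p$. By homogeneity, $\Sigma$ is totally geodesic. This proves Proposition \ref{prop:exit} in the present case.

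\section{$X$ divergence-free}\label{sec:nodiv}

Assume now that $\omega(X)=0$. Then $\omega$ descends to the Euclidean bundle $X^\perp/\R X$, so
\begin{equation}\label{eq:omega}
|\omega(Z)|\lesssim\ip ZZ^{1/2}\qquad\text{for }Z\perp X.
\end{equation}

\subsection{Algebraic constraints}

We first normalize $\Gamma_X$. The field $X$ is parallel along its own orbits, so the $j$-th covariant derivative of $\kappa^r$ in the direction $X$ is $\Gamma_X^jw^r$. This tensor is a contraction of an aligned tensor with $j$ copies of $X$. Its weights are therefore at least $j$, and it vanishes for large $j$. Hence the semisimple part of $\Gamma_X$ annihilates $w^r$ and lies in $\I$. Modifying $\Gamma_X$ by an element of $\I$, we may assume that
$$\Gamma_X=\beta'\wedge X,\qquad \beta'\perp E.$$

Let $w^s_j$ be the component of weight $j$ of $w^s$, and set
$$E_0=\{e\in P:\ (X\wedge e)\,w_0^s=0\text{ for all }s\}.$$
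A single large $s$ suffices in this definition. The tensor $hw^s$ is bounded along $\gamma$, and its component of weight one is $(X\wedge y)w^s_0+\eps w^s_1$. Therefore
\begin{equation}\label{eq:E0}
\operatorname{dist}(y,E_0)=O(1).
\end{equation}
If $y$ were bounded, then $\dot\eps/\eps$ would be bounded by \eqref{eq:ode}, and $\eps$ could not tend to zero. Hence $E_0\neq0$.

\begin{lemma}\label{lem:identities}
Let $K=\ip{R(X,N)X}N$. Then $K=-|\beta|^2$, and for every $e\in E_0$,
\begin{equation}\label{eq:id}
\Gamma^P_e\beta-\ip\beta e\beta=Ke,\qquad (K+|\beta'|^2)\ip{\beta'}e=0.
\end{equation}
Moreover, $K=-\ip\beta{\beta'}-\omega(\beta'-\beta)$.
\end{lemma}

\begin{proof}
Let $e\in E_0$ be a unit vector, and let $V_e=\operatorname{span}\{X,e,N\}$. The component $R_0$ of weight zero of $R$ is annihilated by $H$ and by $X\wedge e$. By the representation theory of $\mathfrak{sl}(2,\R)$, it is invariant under $\so(V_e)$. The $V_e^\perp$-components of $R_0(Z,W)Y$, for $Z,W,Y\in V_e$, are then multiples of the volume form of $V_e$, and they vanish by the Bianchi identity. Thus $R_0(Z,W)Y=K(Z\wedge W)Y$ on $V_e$. In particular, the $P$-components of $R(e,N)X$ and $R(X,e)N$ are $Ke$ and $-Ke$.

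We compute the same quantities from \eqref{eq:nomizu} and \eqref{eq:gamma}. The $N$-component of $\Gamma_eN-\Gamma_Ne$ is $\ip\beta e-\omega(e)$, so the $P$-component of $R(e,N)X$ is
$$\Gamma_e^P\beta-\omega(e)\beta-(\ip\beta e-\omega(e))\beta .$$
This is the first identity in \eqref{eq:id}. Next, $\Gamma_Xe-\Gamma_eX=-(\ip{\beta'}e+\omega(e))X$. Modulo $\I N=E$, the $P$-component of $R(X,e)N$ is therefore
$$-\omega(e)\beta'-\Gamma_e^P\beta'+(\ip{\beta'}e+\omega(e))\beta' .$$
Pairing with $\beta'\perp E$ gives the second identity. Finally,
\begin{equation}\label{eq:XN}
\Gamma_XN-\Gamma_NX=\beta'-\beta-\omega(N)X
\end{equation}
and $\Gamma_X\beta=-\ip\beta{\beta'}X$ give the last formula of the statement.

It remains to prove that $K=-|\beta|^2$. If $\beta$ is not orthogonal to $E_0$, this follows by pairing the first identity with $\beta$. Suppose that $\beta\perp E_0$. The component of weight zero of $\nabla\kappa^s$ is a linear map that sends $N$ to $(\beta\wedge N)w_0^s$ and $e$ to $\Gamma^P_ew_0^s$. It commutes with $A=X\wedge e$. We have $AN=-e$, $Aw_0^s=0$ and $[A,\beta\wedge N]=-\beta\wedge e$. Hence $B=\Gamma_e^P-\beta\wedge e$ annihilates $w_0^s$ for all $s$, and so $B$ preserves $E_0$. Therefore $0=\ip{Be}\beta=-K-|\beta|^2$.
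\end{proof}

\subsection{Regularity of the foliation up to the boundary}

\begin{lemma}\label{lem:C11}
The field $X_0=X/\eps$ has bounded first and second derivatives along $\gamma$. The bounds depend only on the local geometry of $U$ and on bounds for finitely many $\kappa^s$ along $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma} and \eqref{eq:ode}, $\nabla_TX_0=\beta-\ip\beta yX_0$, which has norm $|\beta|$. The second derivative $\nabla_T^2X_0$ is orthogonal to $T$, and its product with $X_0$ is $-|\beta|^2$. It remains to bound its products with the vectors $e_0=e-\ip eyX_0$.

The tensor $\nabla X$ is $\I$-invariant, so $\iota\beta\in\R X$. Also $\Gamma_X\beta\in\R X$ and $\ip{\Gamma_T\beta}{X_0}=-|\beta|^2$. Hence
$$\ip{\nabla_T^2X_0}{e_0}=\big\langle\Gamma_y^P\beta-\ip\beta y\beta+|\beta|^2y,\ e\big\rangle+O(\eps).$$
The first term is linear in $y$. By Lemma \ref{lem:identities} it vanishes for $y\in E_0$, so it is bounded by \eqref{eq:E0}. The constant in \eqref{eq:E0} and the bound for $\eps$ depend only on the data listed in the statement.
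\end{proof}

For $\xi\in\LL$, let $f_\xi=\ip{X_0}\xi=\theta(\xi)/\eps$. By the lemma, $f_\xi$ is of class $C^1$ on $[-a,0]$ and has a bounded second derivative.

Write $\xi=f_\xi T+Z$, where $Z\perp X$ is bounded. Since $[\xi,X]=0$, we have $f_\xi\nabla_TX+\omega(Z)X=\nabla_X\xi$. Pairing with $T$ and using \eqref{eq:omega}, we obtain
\begin{equation}\label{eq:gronwall}
|f_\xi\,\dot\eps|\lesssim\|\xi\|\,\eps .
\end{equation}
As $\eps\to0$, this forces
\begin{equation}\label{eq:f0}
f_\xi(0)=0\qquad\text{for all }\xi\in\LL .
\end{equation}

\subsection{The action on the space of leaves}

Killing fields preserve the foliation $X^\perp$. If $t$ is used as a coordinate on the space of leaves, then $\xi$ projects to $f_\xi\,\partial_t$. Hence
\begin{equation}\label{eq:bracket}
f_{[\xi,\zeta]}=f_\xi\dot f_\zeta-f_\zeta\dot f_\xi .
\end{equation}

Let $\LL_0=\{\xi\in\LL:\theta(\xi)\equiv0\}$. Since $\zeta(\theta(\xi))=\theta([\zeta,\xi])$, this is an ideal. The fields tangent to the leaf at a given point form a subalgebra of codimension one. By the same identity and analyticity, every ideal inside that subalgebra lies in $\LL_0$. A theorem of Lie (see \cite{Hofmann}) then says that $\LL/\LL_0$ is $\R$, $\mathfrak{aff}(\R)$ or $\mathfrak{sl}(2,\R)$.

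The last case is excluded by an infinitesimal form of Thurston's stability argument \cite{Thurston}. Suppose that $\LL/\LL_0$ is perfect. By \eqref{eq:f0} and \eqref{eq:bracket}, $f_{[\xi,\zeta]}=o(t)$, and therefore $\dot f_\xi(0)=0$ for all $\xi$. Let $F$ and $F_1$ be the maxima of $|f_\xi|$ and $|\dot f_\xi|$ over a basis of $\LL$. Then \eqref{eq:bracket} gives $F\lesssim FF_1$, while $F_1\to0$. So $F$ vanishes near $0$. This contradicts the transitivity of $\LL$ for $t<0$.

Thus some $\xi_1\in\LL$ spans a one-dimensional ideal of $\LL/\LL_0$. Set $\phi=\theta(\xi_1)$. For every $\zeta\in\LL$, the derivative $\zeta(\phi)$ is a constant multiple of $\phi$. Hence $\phi$ has no zeros, and we take it positive. The closed form $\eta=d\log\phi$ is invariant, and $\eta(\zeta)$ is constant for each $\zeta\in\LL$. For $Z\perp X$, the relation $\nabla_X\xi_1=\nabla_{\xi_1}X$ and \eqref{eq:gamma} give
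\begin{equation}\label{eq:eta}
\eta(Z)=\omega(Z)-\ip\beta Z=d\theta(Z,N).
\end{equation}
In particular $\eta(X)=0$. Also $\eta|_P\neq0$, since otherwise $\eta(T)$ would be bounded, whereas $\phi=\eps f_{\xi_1}\to0$.

By \eqref{eq:eta}, $d\theta=\eta\wedge\theta$. So $\theta/\phi=du$ for a function $u$ on $\widetilde U$, on which the Killing algebra acts affinely:
\begin{equation}\label{eq:affine}
\zeta(u)=c(\zeta)-\eta(\zeta)\,u,\qquad c\in\LL^* .
\end{equation}
Along $\gamma$ we have $\dot u=1/f_{\xi_1}\gtrsim1/|t|$ by \eqref{eq:f0}. Hence $u\to+\infty$.

\subsection{Polynomial estimates}

We now compare $q$ with $u$ from both sides.

\begin{lemma}\label{lem:key}
Along $\gamma$ we have $u^2\lesssim q\lesssim\dot u$. If $\beta'=\beta$, then $q\asymp\dot u$.
\end{lemma}

\begin{proof}
Fix $Z\in P$ with $\eta(Z)=1$. Let $\zeta_t\in\LL$ be the Killing field whose generator in the adapted frame at $\gamma(t)$ is $(Z,\Gamma_Z)$. Neither $Z$ nor $\Gamma_Z$ has a component of negative weight, so \eqref{eq:h} gives $\|\zeta_t\|\lesssim\sqrt q$. We have $\eta(\zeta_t)=1$, and $\zeta_t(u)$ vanishes at $\gamma(t)$. By \eqref{eq:affine}, $u(\gamma(t))=c(\zeta_t)$. This proves the first inequality.

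Since $\dot u=\eps/\phi$, equations \eqref{eq:ode} and \eqref{eq:eta} give
\begin{equation}\label{eq:udot}
\frac d{dt}\log\dot u=2\ip\beta y+O(1).
\end{equation}
As $\eta$ is closed and invariant, it vanishes on $\Gamma_XN-\Gamma_NX$. By \eqref{eq:XN} and \eqref{eq:eta}, this means that $\omega(\beta'-\beta)=\ip\beta{\beta'-\beta}$. The last formula of Lemma \ref{lem:identities} becomes
$$K+|\beta'|^2=|\beta-\beta'|^2 .$$
By \eqref{eq:id}, either $\beta'=\beta$ or $\beta'\perp E_0$. In the first case, \eqref{eq:ode} and \eqref{eq:udot} give $q\asymp\dot u$. In the second case, $\ip{\beta'}y$ is bounded by \eqref{eq:E0}, and the same equations give $q\asymp\dot u^{1/2}\lesssim\dot u$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:exit}]
Integrating $\dot u\gtrsim u^2$ from $t$ to $0$ gives $u\lesssim1/|t|$ near $0$. Fix $\zeta\in\LL$ with $\eta(\zeta)=1$. By \eqref{eq:affine},
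\begin{equation}\label{eq:fzeta}
f_\zeta=\big(c(\zeta)-u\big)/\dot u .
\end{equation}
So \eqref{eq:gronwall} gives $|\dot\eps/\eps|\lesssim\dot u/u$ near $0$, and hence $\eps\gtrsim u^{-C}\gtrsim|t|^C$ for some $C$. By the mean value theorem, every short interval $[2t,t]$ contains a point where $q\lesssim\dot u\lesssim t^{-2}$. The exit is therefore tame.

Fix a small $\delta>0$. For $t\leq0$ near $0$, let
$$\Sigma_t=\exp_{\gamma(t)}\{Z\perp X_0(t):|Z|<\delta\}.$$
Let $t<0$. As long as a geodesic $s\mapsto\exp(sZ)$ of this family stays in $U$, it is tangent to $X^\perp$. By \eqref{eq:omega}, $X$ is then uniformly comparable to a parallel field along it. Since $X\to0$ at $\partial U$, the geodesic never leaves $U$. Thus $\Sigma_t\subset U$ is a piece of a leaf, and $|X|\asymp\eps(t)$ on it.

The hypersurfaces $\Sigma_t$ converge smoothly to $\Sigma_0$, which is therefore totally geodesic and lightlike. Since $\eps\to0$, we have $\Sigma_0\subset\partial U$. Finally, $X_0$ is $C^1$ up to $t=0$ and $T$ is transverse to $\Sigma_0$. By the inverse function theorem, the $\Sigma_t$ with $t<0$ fill one side of $\Sigma_0$ near $p$.
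\end{proof}

\section{Crossing the singular set}

Let $M_1$ be the open set of points that have a neighbourhood on which the following hold: $g$ is analytic in normal coordinates, $\dim\K^\infty=d$, and $S$ is either empty or a totally geodesic lightlike hypersurface. The open orbits that meet $M_1$ are minimal, and all minimal open orbits are contained in $M_1$. Theorem \ref{th:A} will follow from the equality $M_1=M$.

\subsection{Analyticity at an exit point}

\begin{proposition}\label{prop:analytic}
The exit point $p$ of an exit from a minimal open orbit $U$ belongs to $M_1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:exit} and Lemma \ref{lem:tame}, $\dim\K^\infty=d$ near $p$, and $\gamma$ continues into a minimal open orbit $U'$. The reversed geodesic is an exit from $U'$. So $U$ and $U'$ end along hypersurfaces $\Sigma,\Sigma'\subset S$ through $p$, on opposite sides of $p$ along $\gamma$. Neither hypersurface meets $U\cup U'$, so they are tangent at $p$. Being totally geodesic, they coincide. Hence, near $p$, we have $S=\Sigma$ and $\Omega\subset U\cup U'$.

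Regard $\kappa^s$ as a map on the orthonormal frame bundle. The kernel of its differential is $\K^s$. For large $s$ it thus has constant rank $m=n+\dim O-d$ near a frame at $p$, and its local image is a smooth submanifold $Y^s$ of dimension $m$. The $O$-orbits of $\kappa^s$ on $U$ and on $U'$ also have dimension $m$, and $Y^s$ lies in the Zariski closure of their union.

A smooth submanifold of dimension $m$ contained in a real-analytic set of dimension $m$ is analytic \cite[Ch. VI, Prop. 3.11]{Malgrange}. So $Y^s$ and $Y^{s+1}$ are analytic, and the linear projection $Y^{s+1}\to Y^s$ is a local analytic diffeomorphism. Therefore $\nabla\kappa^s$ is an analytic function of $\kappa^s\in Y^s$.

In a parallel frame along the geodesic $\exp_p(tx)$, the tensor $\kappa^s$ now solves an analytic differential equation on $Y^s$ that depends linearly on $x\in T_pM$. Hence the components of $R$ in the radially parallel frame are analytic in $x$. By the Jacobi equation, $g$ is analytic in normal coordinates.
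\end{proof}

\subsection{Singular hypersurfaces do not accumulate}

\begin{proof}[Proof of Theorem \ref{th:A}]
Suppose that $M_1\neq M$, and let $\gamma$ be an exit from $M_1$. For $t<0$, the geodesic $\gamma$ is transverse to $S$, so it meets $S$ at isolated times. If there are finitely many such times, then a final segment of $\gamma$ is an exit from a minimal open orbit. This contradicts Proposition \ref{prop:analytic}.

So $\gamma$ meets $S$ at consecutive times $t_1<t_2<\cdots$ that tend to $0$. The arc $\gamma((t_j,t_{j+1}))$ lies in a minimal open orbit $U_j$ and exits from it at both ends. We shall bound $t_{j+1}-t_j$ from below, which is a contradiction.

The $U_j$ have only finitely many local geometries. Indeed, they lie in one connected component of $M_1$. By analyticity, $\kappa^r$ takes its values on that component in the Zariski closure $Y$ of the $O$-orbit attached to $U_1$. The $O$-orbits attached to the $U_j$ all have dimension $\dim Y$. The algebraic set $Y$ contains only finitely many orbits of that dimension, and each of them determines the local geometry by (ii).

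The field $X$ of $U_j$ is divergence-free. Otherwise, \eqref{eq:hyp} would show that $\dot\eps<0$ whenever $\eps$ is small. This is impossible, because $\eps$ is positive on the arc and tends to zero at $t_j$.

The germs of Killing fields along $\gamma|_{t<0}$ form a single Lie algebra $\LL$, and their generators are uniformly bounded in terms of a fixed norm on $\LL$. The form $\eta$ of $U_j$ is the character by which $\LL$ acts on a one-dimensional composition factor of its adjoint representation, and it is non-zero. There are finitely many such characters. So we can choose $\zeta_j$ in a finite subset of $\LL$ with $\eta(\zeta_j)=1$. By Lemma \ref{lem:C11}, the function $f=f_{\zeta_j}$ satisfies $|\ddot f|\leq C$ on the $j$-th arc, with $C$ independent of $j$.

By \eqref{eq:f0}, $f$ vanishes at both ends of the arc, so $\dot f$ vanishes somewhere on it. The function $u$ runs from $-\infty$ to $+\infty$ along the arc. By \eqref{eq:fzeta}, $\dot f=-1$ at the point where $u=c(\zeta_j)$. Hence $t_{j+1}-t_j\geq1/C$.
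\end{proof}

\section{Dimension three}\label{sec:three}

Let $n=3$ and $S\neq\emptyset$. Take an exit from a minimal open orbit $U$, and keep the notation of Section \ref{sec:boundary}. Now $P=\R e$ with $|e|=1$, and $\I=X\wedge E$.

We claim that $\I=0$. Suppose that $A=X\wedge e$ belongs to $\I$. The invariance of $\nabla X$ gives $\Gamma_{Ae}X=A\Gamma_eX=0$, that is, $\omega(X)=0$. The invariance of $\eta$ then gives $\eta(e)=-\eta(AN)=0$. This contradicts $\eta|_P\neq0$.

So $X,e,N$ is an invariant frame, with constant brackets $[Z,W]=\Gamma_ZW-\Gamma_WZ$. Thus $U$ is locally a Lie group with a left-invariant metric, and it has no further Killing fields. By \eqref{eq:gamma}, $[X,e]\in\R X$.

\subsection{Case $\operatorname{div}X\neq0$}

Here the trace of $\mathrm{ad}_X$ is $-\omega(X)\neq0$. The kernel of $\operatorname{tr}\circ\,\mathrm{ad}$ is a two-dimensional abelian ideal that does not contain $X$. Adding a multiple of $X$ to $e$, we may assume that $e$ lies in this ideal. Then $[X,e]$ belongs both to the ideal and to $\R X$, so it is zero. Hence $e$ is central, and it is a unit spacelike Killing field.

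The local quotient by $e$ is a locally homogeneous Lorentzian surface, so it has constant curvature. The invariant form $d\ip e\cdot$ is a constant multiple of its area form. Every Killing field of the surface therefore lifts, and $\dim\LL\geq4$. This contradicts $\I=0$, so the case does not occur.

\subsection{Case $\operatorname{div}X=0$}

Since $\eta(e)\neq0$ and $\I=0$, we may choose $N$ with $\eta(N)=0$. All brackets lie in $\ker\eta=\operatorname{span}\{X,N\}$. By \eqref{eq:XN} we get $\beta'=\beta$, and by \eqref{eq:gamma} and \eqref{eq:eta},
$$[e,X]=aX,\qquad [e,N]=a'N+a''X,\qquad [X,N]=-\omega(N)X,$$
where $a'=-\eta(e)\neq0$ and $a+a'=2\ip\beta e$. The Jacobi identity gives $a'\omega(N)=0$, so $[X,N]=0$.

By \eqref{eq:udot}, $\beta\neq0$, because $\dot u$ is unbounded. Rescaling $g$ and changing the sign of $e$ if necessary, we may assume that $\beta=-e$. Then $a+a'=-2$.

Define a positive function $\rho$ by $\phi=\rho^{-a'}$. Then $d\rho/\rho=\ip e\cdot$, so $y=(\dot\rho/\rho)e$ along $\gamma$. Equation \eqref{eq:udot} gives $\dot u\asymp\rho^{-2}$, and thus $\rho\to0$. Set $k=-2a'-4$. Then
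$$\eps=\phi\,\dot u\asymp\rho^{k/2},$$
and $\eps\to0$ shows that $k>0$. By Lemma \ref{lem:key}, $1+\dot\rho^2/\rho^2\asymp\rho^{-2}$. Hence $|\dot\rho|\asymp1$ and $\rho\asymp|t|$ near $t=0$.

We have $a=k/2\neq a'$. Integrating the structure equations therefore gives
$$\theta=\rho^{(k+4)/2}du,\qquad \ip N\cdot=\tfrac12\rho^{-k/2}dv+\tfrac\lambda2\,\theta$$
for a function $v$ and a constant $\lambda$. So
\begin{equation}\label{eq:siklos}
g=\frac{d\rho^2}{\rho^2}+\rho^2du\,dv+\lambda\rho^{k+4}du^2 .
\end{equation}
Here $\lambda\neq0$, since otherwise $g$ would have constant curvature. By \eqref{eq:ricsiklos} below,
$$|(\Ric+2g)(T,T)|\asymp\eps^2\asymp|t|^k .$$
The function $(\Ric+2g)(T,T)$ is smooth at $t=0$, so $k$ is an integer. Rescaling $u$ and $v$, we get $\lambda=\pm1$. By Appendix \ref{ap:models}, \eqref{eq:siklos} is then the metric $g_k^\pm$ on $x_3>0$.

\subsection{Global form}

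\begin{proof}[Proof of Theorem \ref{th:B}]
By Theorem \ref{th:A}, $g$ is analytic. The square of the endomorphism associated with $\Ric+2g$ vanishes on $U$, hence on $M$. So
$$\bar g=g+\frac{2}{(k+2)(k+4)}(\Ric+2g)$$
is an analytic Lorentzian metric on $M$. By \eqref{eq:ricci}, a local isometry from $U$ to $g_k^\pm$ carries $\bar g$ to $g_0$. Thus $\bar g$ has constant curvature $-1$ on $M$, and that local isometry extends to a developing map $D:(\widetilde M,\bar g)\to(\SL,g_0)$. By analyticity, $D^*g_k^\pm=g$.

The scaling is fixed by the scalar curvature, and $k$ is the order of vanishing of $\Ric+2g$ along $S$. For even $k$, the sign is determined by the sign of $\Ric+2g$. For odd $k$, the map $x\mapsto-x$ exchanges $g_k^+$ and $g_k^-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
A local isometry from a complete manifold to a connected manifold is a covering map, and its target is complete. So the first statement follows from Theorem \ref{th:B} and Appendix \ref{ap:models}.

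For even $k$, the map $x\mapsto-x$ is an isometry that exchanges the two open orbits. Hence the isometry group of $g_k^-$ is transitive on $x_3\neq0$. Take the product with the Euclidean space $\R^{n-3}$. Its Ricci operator is diagonalizable exactly on $x_3=0$, so the product is not locally homogeneous.
\end{proof}

\section{Further remarks}

\subsection{The theorem of Dumitrescu and Melnick}

The proof in \cite{DM} reduces to a three-dimensional solvable non-unimodular Killing algebra that acts transitively on a degenerate singular surface, with semisimple or unipotent isotropy. This reduction, and the exclusion of semisimple isotropy, agree with Section \ref{sec:three}. Our models belong to the unipotent case, where the conclusion of \cite{DM} fails. We do not attempt a full analysis of their argument. We only note that the exclusion of invariant lightlike vector fields in \cite[Sec. 2]{DM} requires a field without zeros. For even $k$, the field dual to $x_3^{k/2}\vartheta$ is analytic, invariant and lightlike, and it vanishes on $S$.

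\subsection{Finite regularity}

Theorem \ref{th:A} fails in every finite class of differentiability. The metric $g_0+\max(x_3,0)^k\vartheta^2$ is of class $C^{k-1}$ and is quasihomogeneous. It has constant curvature on one side of $x_3=0$ and not on the other, so it is not analytic in any coordinates.

\subsection{Higher dimensions and signatures}

For $n\geq4$, Theorem \ref{th:A} describes the singular set but does not list the metrics. Our proof depends on the uniqueness in Lemma \ref{lem:align}, which is special to real rank one. We make no claim about other signatures.

\appendix

\section{The model metrics}\label{ap:models}

\subsection{Curvature}

The tensor $g=g_0+\lambda x_3^k\vartheta^2$, with $\lambda=\pm1$, is Lorentzian because $\vartheta$ is lightlike for $g_0$. On $x_3>0$, use coordinates $(\rho,u,v)$ given by
$$x_1=u\rho,\qquad x_2=-uv\rho-1/\rho,\qquad x_3=\rho,\qquad x_4=-v\rho .$$
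Then $g_0=d\rho^2/\rho^2+\rho^2du\,dv$ and $\vartheta=-\rho^2du$, so $g$ takes the form \eqref{eq:siklos}.

Let $k>0$ be real in \eqref{eq:siklos}, and put $z=1/\rho$ and $G=\lambda z^{-k-2}$. Then $g=z^{-2}\hat g$, where $\hat g=dz^2+du\,dv+G\,du^2$. For $\hat g$, the Ricci tensor is $-\frac12G''du^2$, the Hessian of $z$ is $\frac12G'du^2$, and $dz$ has norm one. The formula for a conformal change of metric gives
\begin{equation}\label{eq:ricsiklos}
\Ric+2g=-\tfrac12\big(G''-G'/z\big)du^2=-\tfrac\lambda2(k+2)(k+4)\,\rho^{k+4}du^2 .
\end{equation}
For integer $k$, this yields \eqref{eq:ricci} on all of $\SL$ by analyticity. In particular, $g$ is not locally homogeneous near any point of $x_3=0$.

\subsection{Isometries}

Consider the maps
$$x\longmapsto\begin{pmatrix}e^{(k+4)t}&s\\0&e^{-(k+4)t}\end{pmatrix}x\begin{pmatrix}e^{kt}&s'\\0&e^{-kt}\end{pmatrix}.$$
They preserve $g_0$, and they multiply $x_3$ by $e^{-4t}$ and $\vartheta$ by $e^{2kt}$. So they preserve $g$. They act simply transitively on each side of $x_3=0$. On $x_3=0$, their stabilizers are one-parameter unipotent groups.

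In the coordinates above, these maps combine the translations in $u$ and $v$ with the scalings
$$(\rho,u,v)\longmapsto(e^{-4t}\rho,\ e^{2(k+4)t}u,\ e^{-2kt}v).$$
Their Lie algebra is therefore $\mathfrak h(-k/(k+4))$. It is the full Killing algebra, by Section \ref{sec:three}. Suitable multiples of $d\rho/\rho$, $\rho^{(k+4)/2}du$ and $\rho^{-k/2}dv$ form the coframe of Table \ref{tab}.

\subsection{Geodesics}

Set $m=x_1\dot x_3-x_3\dot x_1$. The geodesics satisfy the Euler--Lagrange equations of
$$\dot x_2\dot x_3-\dot x_1\dot x_4+\lambda x_3^km^2-\mu\,(x_1x_4-x_2x_3-1),$$
where $\mu$ is a multiplier. The equations for $x_4$ and $x_2$ read $\ddot x_1=\mu x_1$ and $\ddot x_3=\mu x_3$, so $m$ is constant. The other two equations express $\ddot x_2-\mu x_2$ and $\ddot x_4-\mu x_4$ as polynomials in $x_1,x_3,\dot x_1,\dot x_3$. Multiplying each equation by the corresponding coordinate and adding gives
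$$\mu=\mathcal E+\tfrac{k+2}2\,\lambda m^2x_3^k,\qquad \mathcal E=g(\dot x,\dot x).$$
Thus $x_3$ solves the autonomous equation
$$\ddot x_3=\mathcal Ex_3+\tfrac{k+2}2\,\lambda m^2x_3^{k+1}.$$

Suppose that $k$ is even and $\lambda=-1$. If $m=0$, this equation is linear. If $m\ne0$, conservation of $\dot x_3^2-\mathcal Ex_3^2+m^2x_3^{k+2}$ bounds $x_3$ and $\dot x_3$. In both cases $x_3$ exists for all time. The other coordinates solve linear equations, so they and their derivatives are bounded on bounded intervals. Hence $g_k^-$ is complete.

In the remaining cases, $\lambda x_3^k>0$ on some open orbit. There we can choose initial data with $m\neq0$, $\mathcal E=0$ and $x_3\dot x_3>0$. Then $x_3$ blows up in finite time, so the metric is incomplete.

\end{document}
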